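\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\oF}{\overline F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Strong renewal theorems with infinite mean for every tail ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a distribution on the line whose right tail is regularly varying with exponent $-\alpha\in(-1,0)$ and whose left tail is at most of the same order. We give a necessary and sufficient condition for the strong renewal theorem. It covers the case left open by Caravenna and Doney, in which the walk has steps of both signs but a one-sided stable limit. Under mild assumptions on the left tail the condition reduces to finitely many integrals, and to a single one if the walk drifts to $+\infty$. In general no such reduction exists: for each $\alpha<1/2$, the strong renewal theorem can be destroyed by multiplying $F$ by a bounded density that tends to one at infinity.
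\end{abstract}

\section{Introduction}

Consider a random walk $S_n=X_1+\cdots+X_n$ whose steps are independent copies of a real random variable $X$ with distribution $F$, and put $U(B)=\sum_{n\ge1}\PP\{S_n\in B\}$. We study $U(x+I)$ as $x\to\infty$, where $I=(0,h]$. Here $h$ is the span of $F$ if $F$ is arithmetic, and any positive number otherwise. We always assume
\begin{equation}\label{tail}
\oF(x):=\PP\{X>x\}\sim1/A(x),\qquad A\text{ regularly varying with exponent }\alpha\in(0,1).
\end{equation}
The left tail is subject either to
\begin{equation}\label{ratio}
F(-x)/\oF(x)\to r_F\in[0,\infty),
\end{equation}
or only to
\begin{equation}\label{weak}
F(-x)=O(\oF(x)).
\end{equation}
Under \eqref{tail} and \eqref{ratio}, $S_n/A^{-1}(n)$ has a stable limit with a density $g$, and the strong renewal theorem (SRT) is the statement
\begin{equation}\label{srt}
x\oF(x)\,U(x+I)\to h\Lambda_F,\qquad \Lambda_F=\alpha\int_0^\infty y^{-\alpha}g(y)\dd y .
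\end{equation}

The SRT always holds for $\alpha>1/2$ \cite{GL,Wil,Er70,Chi13}, and it may fail for $\alpha\le1/2$ \cite{Wil}. Doney \cite{Don} and Vatutin and Topchii \cite{VT} obtained it when $xF(x+I)/\oF(x)$ is bounded. Chi \cite[Theorem 2.1]{Chi15} allowed this ratio to be unbounded, provided that its integrated excess over a constant grows slowly enough and the first terms of $U$ are under control; see also \cite{Chi13}. Chi's theorem applies to every $r_F\in[0,\infty)$, but its condition is only sufficient.

Caravenna and Doney \cite[Theorems 1.4 and 1.12]{CD} found necessary and sufficient conditions in two cases: $X\ge0$, and $r_F>0$. Following them, we write $b(x)=A(x)/x$ and call a function $f(\delta,x)\ge0$ \emph{negligible} if
\[
\lim_{\delta\to0+}\limsup_{x\to\infty}f(\delta,x)/b(x)=0 .
\]
For $X\ge0$, their criterion is the negligibility of
\begin{equation}\label{phi0}
\Phi_0(\delta,x)=\int_{1\le z\le\delta x}\frac{A(z)^2}{z}\,F(x-\mathrm dz).
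\end{equation}
For $r_F>0$, it involves iterated integrals, and it implies that the analogue of \eqref{phi0} over $1\le|z|\le\delta x$ is negligible. There remains the case where $r_F=0$ and negative steps occur. Here their two-sided condition is still sufficient, but they did not expect it to be necessary \cite[Remark 1.15]{CD}. Kevei \cite{Kev} extended the one-sided criterion to exponentially light left tails. To our knowledge, no general criterion was known.

An example shows that neither of the two known criteria is the right one. Let $\alpha<1/2$, $x_m=4^m$ and $0\le\mu_m\to0$, and suppose that for large $y$ the law $F$ has density
\begin{equation}\label{example}
\alpha y^{-1-\alpha}+\sum_m\mu_m x_m^{\alpha-1}(y-x_m)^{-2\alpha}\,\one\{x_m<y<2x_m\}.
\end{equation}
Then $\Phi_0$ is always negligible, while the two-sided condition forces $m\mu_m\to0$. We shall see that if $F(-x)\sim x^{-\alpha}/\ln x$, the SRT holds exactly when $\mu_m\ln m\to0$. The reason is that the walk can jump past $x$ and then come back. When $r_F=0$, such a return is unlikely at each single scale, but about $\ln x$ scales are available.

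Our main theorem gives a necessary and sufficient condition under \eqref{tail} and \eqref{weak} alone. It involves one positive step, the Laplace exponent of the positive steps, and a series over the number of negative steps. We then show that finitely many integrals suffice under mild assumptions on the left tail. Finally, we show that for $\alpha<1/2$ no criterion of the kind found in \cite{CD} can cover all laws with $r_F=0$.

As in \cite{GL,Chi15,CD}, the problem is to estimate the contribution of short times, and as in \cite{Chi15} we condition on the negative steps. Section~\ref{sres} contains the statements and Section~\ref{sproof} the proofs. The contribution of long times is treated in the Appendix.

\section{Main results}\label{sres}

We may take $A$ continuous and strictly increasing on $[1,\infty)$ with $A(1)=1$. Put $a_t=A^{-1}(t)$ for $t\ge1$, and $y^\pm=\max(\pm y,0)$. Let $V$ and $D$ be compound Poisson processes whose L\'evy measures are the laws of $X^+$ and $X^-$ restricted to $(0,\infty)$. We take $V,D,X,X_1,X_2,\dots$ independent. Then $Z=V-D$ is a version of the walk run with a Poisson clock, so
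\[
U(x+I)=\int_0^\infty\PP\{Z_t\in x+I\}\dd t,\qquad x\ge0 .
\]
Let $g_+$ be the density of the positive stable limit of $V_t/a_t$, and set
\[
\Lambda(x)=\frac1{b(x)}\int_1^\infty\frac1{a_t}\,\EE\, g_+\Big(\frac{x+D_t}{a_t}\Big)\dd t .
\]
By Lemma~\ref{lred} below, $\Lambda(x)\asymp1$, and $\Lambda(x)\to\Lambda_F$ under \eqref{ratio}. We therefore say that \emph{the SRT holds} if
\[
U(x+I)\sim h\Lambda(x)b(x).
\]
Under \eqref{ratio}, this is exactly \eqref{srt}.

Define
\[
\psi(\lambda)=\EE\big(1-e^{-\lambda X^+}\big),\qquad H(v)=\sup_{\lambda\ge0}\,[\psi(\lambda)-\lambda v],
\]
and, for $t\ge1$,
\[
\phi_t(z)=\frac{\sqrt{tH(z/t)}}{z}\,e^{-tH(z/t)}\quad\text{if }1\le z\le a_t,\qquad \phi_t(z)=0\quad\text{otherwise}.
\]
The criterion is expressed through
\begin{equation}\label{W}
\begin{split}
W(\delta,x)&=\int_1^{A(\delta x)}t\,\EE\,\phi_t(x-X+D_t)\dd t\\
&=\sum_{k\ge0}\int_1^{A(\delta x)}\frac{t^{k+1}}{k!}\,e^{-t\PP\{X<0\}}\,\EE\big[\phi_t(x-X-S_k);\,X_1,\dots,X_k<0\big]\dd t .
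\end{split}
\end{equation}

\begin{theorem}\label{tmain}
Let \eqref{tail} and \eqref{weak} hold. Then the SRT holds if and only if $W$ is negligible. In particular, this condition is equivalent to \eqref{srt} for every tail ratio $r_F\in[0,\infty)$.
\end{theorem}

\begin{remark}
By Lemma~\ref{lphi}, $\phi_t\le C/a_t$, so $W(\delta,x)\le C\oF(x/2)\int_1^{A(\delta x)}t\,a_t^{-1}\dd t$ for $\delta<1/2$. For $\alpha>1/2$ this bound is negligible, and the classical result is recovered.
\end{remark}

To state the finite criteria, let $\zeta_k=x-X+X_1^-+\cdots+X_k^-$ and
\[
\Phi_k(\delta,x)=\EE\bigg[\frac{A(\zeta_k)^{k+2}}{\zeta_k}\prod_{i=1}^k\min\Big(1,\frac{X_i^-}{\zeta_k}\Big);\ 1\le\zeta_k\le\delta x\bigg],\qquad k\ge0 .
\]
For $k=0$ this is \eqref{phi0}.

\begin{theorem}\label{tfin}
Let \eqref{tail} and \eqref{weak} hold. If the SRT holds, then every $\Phi_k$ is negligible. Conversely, the SRT holds in each of the following cases.
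\begin{itemize}
\item[\rm(a)] For some integer $K\ge1$, the functions $\Phi_0,\dots,\Phi_{K-1}$ are negligible and
\begin{equation}\label{summ}
\int_1^\infty\Big[\frac{F(-y)}{\oF(y)}\Big]^K\frac{\mathrm dy}{y}<\infty .
\end{equation}
\item[\rm(b)] $\alpha\le1/2$, the functions $\Phi_0,\dots,\Phi_{\lfloor1/\alpha\rfloor-1}$ are negligible, and for some $L>1$ and all large $y$,
\begin{equation}\label{reg}
\EE\min(1,X^-/y)\le L\,\PP\{y<X^-\le Ly\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{summ} holds for some $K$ as soon as $F(-y)/\oF(y)=O((\ln y)^{-\eps})$ for some $\eps>0$. By Karamata's theorem, \eqref{reg} holds whenever $F(-y)$ is comparable to a regularly varying function with exponent in $(-1,0)$, however slowly the tail ratio decays. In particular, (b) includes the case $r_F>0$. There it gives another form of the criterion of \cite{CD}, with no separate case for integer $1/\alpha$.
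\end{remark}

\begin{cor}\label{cdrift}
Let \eqref{tail} hold and $S_n\to\infty$ a.s. Then $r_F=0$, and the SRT holds if and only if $\Phi_0$ is negligible.
\end{cor}

Indeed, by Erickson's test \cite{Er73}, when $\EE X^+=\infty$ the walk drifts to $+\infty$ if and only if $\EE[X^-/\int_0^{X^-}\oF;\,X<0]<\infty$. Under \eqref{tail}, this says $\EE A(X^-\vee1)<\infty$. That implies $r_F=0$, and by Fubini's theorem it is equivalent to \eqref{summ} with $K=1$.

The next result solves the example of the Introduction for all left tails satisfying \eqref{weak}. It also shows that the drift assumption in Corollary~\ref{cdrift} is sharp for $A(x)=x^\alpha$, $\alpha<1/2$: whenever $\EE(X^-)^\alpha=\infty$, some sequence $\mu_m\to0$ makes the SRT fail.

\begin{prop}\label{pex}
Let $\alpha<1/2$, and let $F$ satisfy \eqref{weak} and have the density \eqref{example} for large $y$. Then $\Phi_0$ is negligible, and the SRT holds if and only if $\mu_m\,\EE(X^-\wedge x_m)^\alpha\to0$.
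\end{prop}

One would like to drop \eqref{summ} and \eqref{reg} from Theorem~\ref{tfin}, perhaps at the price of using other integrals. This is impossible.

\begin{theorem}\label{tno}
Let $\alpha\in(0,1/2)$. There are nonarithmetic laws $F$ and $F'$ that coincide on $(0,\infty)$ and satisfy $\oF(x)\sim x^{-\alpha}$, $r_F=r_{F'}=0$, and
\[
\frac12\le\frac{\mathrm dF'}{\mathrm dF}\le2,\qquad \frac{\mathrm dF'}{\mathrm dF}(y)\to1\quad\text{as }|y|\to\infty,
\]
such that the SRT holds for $F$ and fails for $F'$.
\end{theorem}

\begin{remark}
Consider a condition which requires that the integral of a nonnegative kernel, depending on $A$, $\delta$ and $x$, against a product $F^{\otimes k}$ be negligible. The conditions in \cite{CD} and Theorem~\ref{tfin} are of this kind. Such a condition holds for $F$ if and only if it holds for $F'$. Hence no family of them, even an infinite one, characterizes the SRT when $r_F=0$. For instance, every $\Phi_k$ is negligible for $F'$. We make no such claim for $\alpha=1/2$.
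\end{remark}

\section{Proofs for SRT}\label{sproof}

Throughout, \eqref{tail} and \eqref{weak} are in force, $\delta$ is small, and $x$ is large in terms of $\delta$. Constants $c,C>0$ may depend on $F$, $A$, $h$ and fixed integer parameters, but not on $t,z,x,\delta$. Sums over $s$ or $r$ run through $1,2,4,8,\dots$. We write
\begin{gather*}
\gamma=(1-\alpha)/2,\qquad \beta(s)=A(s)^2/s,\qquad \pi_s(y)=\min(1,y/s),\\
\ell(s)=A(s)\,\EE\pi_s(X^-),\qquad \xi_t=x-X+D_t .
\end{gather*}
Potter's bounds and Karamata's theorem \cite{BGT} give
\begin{gather}
c(y/s)^{\alpha/2}\le A(y)/A(s)\le C(y/s)^{1-\gamma},\qquad 1\le s\le y,\label{potter}\\
\EE\pi_{s/u}(|X|)\le Cu^{1-\gamma}/A(s),\qquad \psi\big(1/(us)\big)\ge cu^{\gamma-1}/A(s),\qquad s,u\ge1.\label{kar}
\end{gather}
Thus $\ell$ is bounded, and $b(y)\le Cb(x)$ for $y\ge x/2$. Since $\pi_s$ is subadditive,
\begin{equation}\label{Dtail}
\PP\{D_t>s\}\le\EE\pi_s(D_t)\le t\,\EE\pi_s(X^-)=t\ell(s)/A(s),\qquad s\ge1 .
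\end{equation}

We often use Mecke's formula \cite[Theorem 4.4]{LP}. Let $Y_j$ be the jumps of $D$ in $[0,t]$, and let $f\ge0$ be a function of $k$ jumps and of the family of remaining jumps. The sum of $f$ over ordered $k$-tuples of distinct jumps has expectation
\[
t^k\,\EE\big[f(X_1^-,\dots,X_k^-;(Y_j));\,X_1,\dots,X_k<0\big].
\]
The same holds for $V$, with the positive steps.

\subsection{Auxiliary results}

\begin{lemma}\label{lphi}
Let $t\ge1$, $1\le z\le a_t$ and $N=tH(z/t)$. Then $N\ge c$, $N\ge ct/A(z)-1$, and for every $M\ge0$,
\[
\phi_t(z)\le Cz^{-1}e^{-ct/A(z)}\le C_M\,a_t^{-1}(z/a_t)^M .
\]
If also $z\ge a_t/6$, then $\phi_t(z)\ge c/z$.
\end{lemma}

\begin{proof}
We have $N=\sup_{u\ge0}[t\psi(u/z)-u]$ and $t\ge A(z)$. By \eqref{kar}, the bracket is at least $cu^{1-\gamma}t/A(z)-u$ for $u\le1$. A small $u$ gives $N\ge c$, and $u=1$ gives $N\ge ct/A(z)-1$. The upper bounds on $\phi_t$ follow from $\sqrt Ne^{-N}\le Ce^{-N/2}$ and \eqref{potter}. If $z\ge a_t/6$, then by \eqref{kar} the bracket is at most $C(1+u^{1-\gamma})-u$ for all $u$, so $N\le C$.
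\end{proof}

The next lemma is a saddle point estimate, proved by exponential tilting. Estimates of this type are due to Jain and Pruitt \cite{JP}, and local ones to Doney and Rivero \cite{DR}. We give a proof that needs no lattice or smoothness assumption.

\begin{lemma}\label{lsaddle}
There are $h_0\ge h\vee1$ and $v_0\ge1$ such that, with $J=[-h_0,h_0]$ and $p_t(z)=\PP\{V_t\in z+J\}$, we have for all $t\ge1$
\[
\sup_zp_t(z)\le C/a_t,\qquad\text{and}\qquad p_t(z)\asymp\phi_t(z)\quad\text{for } v_0t\le z\le a_t .
\]
\end{lemma}

\begin{proof}
Fix $\theta_0\in(0,1)$ such that $\int_0^sy^2F(\mathrm dy)\ge cs^2/A(s)$ for $s\ge1/\theta_0$. Let
\[
f_0(y)=\big[\sin(\theta_0y/4)/y\big]^4,\qquad f(y)=(1-y^2/h_0^2)f_0(y),
\]
with $h_0$ so large that $\int f>0$. Both functions are integrable, with Fourier transforms supported in $[-\theta_0,\theta_0]$. Moreover $f_0\ge c\one_{[-1,1]}$ and $f\le C\one_J$. So for a random variable $Y$ with characteristic function $\chi$,
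\begin{equation}\label{fourier}
c\int\hat f(\theta)\chi(\theta)\dd\theta\le\PP\{Y\in J\}\le C\int_{-\theta_0}^{\theta_0}|\chi(\theta)|\dd\theta .
\end{equation}
Take first $Y=V_t-z$. Then $|\chi(\theta)|\le\exp\{-ct/A(1/|\theta|)\}$ on $[-\theta_0,\theta_0]$, which with \eqref{potter} gives $p_t\le C/a_t$. The substitution $\theta=u/a_t$ and dominated convergence also give
\begin{equation}\label{low}
a_tp_t(z)\ge c\,g_+(z/a_t)-o(1)\qquad\text{as }t\to\infty,\text{ uniformly in }z .
\end{equation}

Now let $v_0t\le z\le a_t$ and $\psi_j(\lambda)=\int_0^\infty y^je^{-\lambda y}F(\mathrm dy)$. As $\lambda\to0$,
\[
A(1/\lambda)\psi(\lambda)\to\Gamma(1-\alpha),\qquad A(1/\lambda)\lambda^j\psi_j(\lambda)\to\alpha\Gamma(j-\alpha),\quad j\ge1 .
\]
Let $\lambda$ solve $t\psi_1(\lambda)=z$, and put $\sigma^2=t\psi_2(\lambda)$. If $v_0$ is large, then $\lambda\le\theta_0$ and
\[
N=t\psi(\lambda)-\lambda z\asymp t/A(1/\lambda)\asymp\lambda z\asymp\lambda^2\sigma^2\asymp\lambda^3t\psi_3(\lambda).
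\]
In particular $1/\sigma\asymp\sqrt N/z$. Let $\tilde V$ be compound Poisson with L\'evy measure $te^{-\lambda y}F(\mathrm dy)$ on $(0,\infty)$. It has mean $z$ and variance $\sigma^2$, and
\[
p_t(z)\asymp e^{-N}\,\PP\{\tilde V-z\in J\}.
\]
Take $Y=\tilde V-z$ in \eqref{fourier}. For $|\theta|\le\theta_0$ and $s=1/(|\theta|\vee\lambda)$,
\[
-\ln|\chi(\theta)|\ge ct\theta^2s^2/A(s)\ge cN\min\{|\theta/\lambda|^2,|\theta/\lambda|^{\alpha/2}\}.
\]
As $N\ge c$, this yields $|\chi(u/\sigma)|\le\exp\{-c\min(u^2,|u|^{\alpha/2})\}$ for $|u|\le\theta_0\sigma$. Hence $\PP\{Y\in J\}\le C/\sigma$, that is, $p_t(z)\le C\phi_t(z)$.

For the lower bound, note that $|\ln\chi(u/\sigma)+u^2/2|\le C|u|^3/\sqrt N$ and $\sigma\ge c\sqrt N$. By dominated convergence, $\PP\{Y\in J\}\ge c/\sigma$ once $N\ge N_0$, where $N_0$ does not depend on $v_0$. If $N<N_0$, then $z\ge ca_t$ by Lemma~\ref{lphi}. Since $a_t/t\ge v_0$, increasing $v_0$ forces $t$ to be large. Then \eqref{low} and the positivity of $g_+$ on $(0,\infty)$ give $p_t(z)\ge c/a_t\ge c\phi_t(z)$.
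\end{proof}

Let $D_t^{(m)}$ be the sum of the jumps of $D$ in $[0,t]$ of size at most $m\in(0,\infty]$.

\begin{lemma}\label{lD}
{\rm(a)} $\PP\{D_t\le s\}\ge c$ for $s\ge1$ and $t\le A(6s)$.

{\rm(b)} For each integer $k\ge0$ there is $p$ such that, for $r\ge1$, $t>0$ and $\tau=t/A(r)$,
\[
\PP\{D^{(m)}_t>r\}\le C\ell(r)\,\tau(1+\tau)^p\,\pi_r(m)^k .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{kar}, $\PP\{D_t\le s\}\ge\EE e^{-uD_t/s}-e^{-u}\ge e^{-Cu^{1-\gamma}}-e^{-u}$ for $u\ge1$. Take $u$ large.

(b) For $m\ge r$ use \eqref{Dtail}. Let $m<r$ and $\theta=t\,\EE[X^-/r;\,X^-\le m]$. Then $\theta\le\tau\ell(r)$. Also $\theta\le C\tau(m/r)^\gamma$, by \eqref{potter} and \eqref{kar} if $m\ge1$, and by $\theta\le tm/r$ and \eqref{potter} if $m<1$. The $j$th cumulant of $D_t^{(m)}/r$ is at most $\theta(m/r)^{j-1}$. Therefore
\[
\EE(D_t^{(m)}/r)^{p+1}\le C\theta\max(\theta,m/r)^p\le C\ell(r)\tau(1+\tau)^p(m/r)^{p\gamma}.
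\]
Take an integer $p\ge k/\gamma$ and apply Markov's inequality.
\end{proof}

We next record some quantities that $W$ controls. Put
\begin{align*}
\Sigma(\delta,x)&=\sum_{s\le\delta x}\beta(s)\sup_{0\le t\le A(2s)}\PP\{\xi_t\in[s,2s)\},\\
\Omega(\delta,x)&=\sup\{\beta(u)F([y,y+u]):\ y\ge x/2,\ 1\le u\le\delta x\},\\
M_k(s,B)&=A(s)^k\,\EE\Big[\prod_{i\le k}\pi_s(X_i^-);\ \zeta_k\in B\Big].
\end{align*}
Directly from the definitions, $\Omega(\delta,x)\le C\sup_{y\ge x/2}\Phi_0(4\delta,y)$. So $\Omega$ is negligible if $\Phi_0$ is. Also, for fixed $L\ge2$,
\begin{equation}\label{dyad}
c\,\Phi_k(\delta,x)\le\sum_{s\le\delta x}\beta(s)M_k\big(s,[1\vee(s/L),Ls]\big)\le C_L\Phi_k(L\delta,x),
\end{equation}
and the first inequality remains true with the interval $[s,2s)$.

\begin{lemma}\label{llow}
$\Sigma(\delta,x)\le CW(6\delta,x)$, and $\Phi_k(\delta,x)\le C_kW(6\delta,x)$ for every $k\ge0$.
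\end{lemma}

\begin{proof}
The intervals $\Delta_s=[A(3s),A(6s))$ are disjoint and have length at least $cA(s)$. For $t\in\Delta_s$ we have $\phi_t\ge c/s$ on $[s,3s)$. Hence
\[
W(6\delta,x)\ge c\sum_{s\le\delta x}\beta(s)\inf_{t\in\Delta_s}\PP\{\xi_t\in[s,3s)\}.
\]
Fix $t\in\Delta_s$. For $t'\le A(2s)$, the last probability is at least $\PP\{\xi_{t'}\in[s,2s)\}\PP\{D_{t-t'}\le s\}$. With Lemma~\ref{lD}(a), this proves the first claim.

For the second, sum $\prod_i\pi_s(Y_{j_i})$ over the ordered $k$-tuples of distinct jumps such that $x-X+\sum_iY_{j_i}\in[s,2s)$ and the remaining jumps total at most $s$. If there is such a tuple, then $\xi_t\in[s,3s)$ and $\sum_j\pi_s(Y_j)\le k+1$, so the sum is at most $(k+1)^k$. By Mecke's formula,
\[
M_k(s,[s,2s))\,\PP\{D_t\le s\}\le(k+1)^k\,\PP\{\xi_t\in[s,3s)\}.
\]
Now use Lemma~\ref{lD}(a) and \eqref{dyad}.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}}

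Let $R(\delta,x)=\int_0^{A(\delta x)}\PP\{Z_t\in x+J\}\dd t$. The theorem is the combination of the following two lemmas. The first is the usual reduction to short times, and is proved in the Appendix.

\begin{lemma}\label{lred}
We have $\Lambda(x)\asymp1$, and $\Lambda(x)\to\Lambda_F$ under \eqref{ratio}. The SRT holds if and only if $R$ is negligible.
\end{lemma}

\begin{lemma}\label{lshort}
$R$ is negligible if and only if $W$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: replacing $\phi_t$ by $p_t$.} Either hypothesis implies
\begin{equation}\label{atom}
F(y+J)=o(b(y)),\qquad y\to\infty .
\end{equation}
Indeed, $R(\delta,y)\ge cF(y+J)$, and if $W$ is negligible then so is $\Omega$, by Lemma~\ref{llow}. Put
\[
W^*(\delta,x)=\int_1^{A(\delta x)}t\,\EE[p_t(\xi_t);\,\xi_t\le a_t]\dd t .
\]
Both $\phi_t(z)$ and $p_t(z)$ vanish for $z<-h_0$. For $z\le v_0t$, both are at most $Ce^{-ct^\gamma}$. For $\phi_t$ this follows from Lemma~\ref{lphi}, and for $p_t$ from $\PP\{V_t\le y\}\le e^{1-t\psi(1/y)}$ with $y=v_0t+h_0$. Given $D_t$, the event $\{-h_0\le\xi_t\le v_0t\wedge a_t\}$ confines $X$ to an interval of length at most $Ct$ in $[x/2,\infty)$. So by \eqref{atom}, the region $\xi_t\le v_0t$ contributes $o(b(x))$ to each of $W$ and $W^*$. Elsewhere Lemma~\ref{lsaddle} applies. Thus, under \eqref{atom}, $W$ is negligible if and only if $W^*$ is.

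\emph{Step 2: necessity.} At most one jump of $V$ in $[0,t]$ can exceed $x/2$ while the other jumps total at most $x/2$. By Mecke's formula,
\[
\PP\{Z_t\in x+J\}\ge t\,\PP\{X>x/2,\ V_t\le x/2,\ V_t\in\xi_t+J\}.
\]
If $\xi_t\le a_t\le\delta x$ and $V_t\in\xi_t+J$, the first two constraints hold automatically. Hence $R\ge W^*$. So if $R$ is negligible, then so is $W$.

\emph{Step 3: a bound on $p_t$ beyond $a_t$.} From now on $W$ is negligible, and so are $W^*$, $\Sigma$ and $\Omega$. In particular,
\begin{equation}\label{conc}
F([y,y+u])\le Cb(y)/\beta(u),\qquad 1\le u\le y .
\end{equation}
(For bounded $y$, or for $u\ge\delta_0y$ with $\delta_0$ fixed, this follows from \eqref{tail}.) We claim that
\begin{equation}\label{far}
p_t(z)\le Cb(z)/t,\qquad t\ge1,\ z\ge a_t .
\end{equation}
Mecke's formula gives $\EE[V_t;\,V_t\in z+J]=t\,\EE[X^+p_t(z-X)]$. Only $X\le z+h_0$ contributes. Splitting at $X=z/2$ and using \eqref{kar}, we get for $z\ge2h_0$
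\begin{equation}\label{rec}
p_t(z)\le\frac{Ct}{A(z)}\sup_{w\ge z/2}p_t(w)+Ct\,\EE[p_t(z-X);\,X>z/2].
\end{equation}

Let $V'$ and $V''$ be the sums of the jumps of $V$ of size at most $a_t$ in $[0,t/2]$ and in $(t/2,t]$. With probability at least $c$, independently of $V'$, there is no larger jump in $[0,t/2]$. So Lemma~\ref{lsaddle} gives $\sup_w\PP\{V'\in w+J\}\le C/a_t$, the case $t<2$ being trivial. By \eqref{kar}, $\EE e^{V'/a_t}\le C$. If $V'+V''\in w+J$, one of the two independent summands is at least $(w-h_0)/2$. Hence
\[
\PP\{V'+V''\in w+J\}\le Ca_t^{-1}e^{-|w|/(2a_t)},\qquad w\in\mathbb R .
\]
Conditioning on the jumps larger than $a_t$ and using \eqref{conc}, we obtain for $z\ge2a_t$
\[
\EE[p_t(z-X);\,X>z/2]\le Ca_t^{-1}\sup_{y\ge z/2}F([y,y+a_t])\le Cb(z)/t^2 .
\]
Let $q(z)=t\sup_{w\ge z}p_t(w)/b(z)$. By \eqref{rec}, there is a constant $L_0\ge2h_0$ such that, for $z\ge L_0a_t$,
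\[
q(z)\le\frac{Ct}{A(z)}\,q(z/2)+C\le\frac12\,q(z/2)+C .
\]
On $[a_t,L_0a_t]$ we have $q\le C$, because $p_t\le C/a_t$. By induction $q$ is bounded on $[a_t,\infty)$, uniformly in $t$. This proves \eqref{far}.

\emph{Step 4: sufficiency.} Let $1\le t\le A(\delta x)$. Apply \eqref{rec} and \eqref{far} at $z=x+D_t$:
\begin{align*}
\PP\{Z_t\in x+J\}=\EE\,p_t(x+D_t)\le{}&C/x+Ct\,\EE[p_t(\xi_t);\,\xi_t\le a_t]\\
&+C\,\EE[b(\xi_t);\,\xi_t>a_t,\ X>x/2].
\end{align*}
Fix a small $\eta>0$ and split the last expectation according to $\xi_t\in[s,2s)$. A given $s$ contributes only when $t<A(2s)$. So the terms with $s\le\eta x$ integrate to at most $C\Sigma(\eta,x)$. The others total at most $Cb(\eta x)\oF(x/2)$ for each $t$. The times $t\le1$ are absorbed by $\PP\{Z_t\in\cdot\}\le e\,\PP\{Z_{t+1}\in\cdot\}$. Altogether,
\[
R(\delta,x)\le C\Big[\frac{A(\delta x)}x+W^*(\delta,x)+\Sigma(\eta,x)+\frac{A(\delta x)}{A(x)}\,b(\eta x)\Big].
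\]
Divide by $b(x)$ and let $x\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{tfin}}

Necessity follows from Theorem~\ref{tmain} and Lemma~\ref{llow}. For sufficiency, take $K$ as given in case (a), and $K=\lfloor1/\alpha\rfloor-1\ge1$ in case (b). In both cases $\Phi_0,\dots,\Phi_{K-1}$ and $\Omega$ are negligible. We show that $W$ is negligible.

Write $\tau=t/A(s)$. By Lemma~\ref{lphi},
\begin{equation}\label{Wup}
W(\delta,x)\le C\sum_{s\le\delta x}\beta(s)\int_0^\infty\tau e^{-c\tau}\,\PP\{\xi_t\in[s,2s)\}\dd\tau .
\end{equation}
Factors polynomial in $\tau$ are therefore harmless, and we denote them by $(1+\tau)^C$. For an event $\mathcal E$ determined by $D$, conditioning on $D$ gives
\begin{equation}\label{crude}
\beta(s)\,\PP\{\xi_t\in[s,2s),\,\mathcal E\}\le\Omega(\delta,x)\,\PP(\mathcal E).
\end{equation}
So the terms $s\le2$ contribute $O(\Omega)$ to \eqref{Wup}. By \eqref{Dtail}, the event $\{D_t>\delta x\}$ contributes at most
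\begin{equation}\label{bigD}
C\,\Omega(\delta,x)\sum_{s\le\delta x}A(s)/A(\delta x)\le C\,\Omega(\delta,x).
\end{equation}

Now let $s\ge4$. List the jumps of $D$ in $[0,t]$ as $Y_1\ge Y_2\ge\cdots$, followed by zeros, and put $T_k=\sum_{j>k}Y_j$. Then $\xi_t-T_k=x-X+Y_1+\cdots+Y_k$. We split the event $\{\xi_t\in[s,2s)\}$ in two.

\emph{Case 1: $T_{K-1}\le s/2$.} Let $k\le K-1$ be the least index with $T_k\le s/2$. Then $\xi_t-T_k\in[s/2,2s)$. If $k\ge1$, then $Y_k+T_k>s/2$, so $Y_k>s/4$ or $T_k>s/4$. Apply Mecke's formula to the $k$ largest jumps, and write $m=\min_{i\le k}X_i^-$. When $m\le s/4$, the remaining jumps must satisfy $D_t^{(m)}>s/4$. By Lemma~\ref{lD}(b), this has probability at most
\[
C(1+\tau)^C\pi_s(m)^k\le C(1+\tau)^C\prod_{i\le k}\pi_s(X_i^-).
\]
When $m>s/4$, the same bound holds trivially for any probability. So Case 1 has probability at most $C(1+\tau)^C\sum_{k<K}M_k(s,[s/2,2s])$. By \eqref{dyad}, its contribution to \eqref{Wup} is at most $C\sum_{k<K}\Phi_k(2\delta,x)$, which is negligible.

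\emph{Case 2: $T_{K-1}>s/2$.} Apply Mecke's formula to the $K-1$ largest jumps, and Lemma~\ref{lD}(b) to the rest, with $m=\infty$ if $K=1$. For $r\ge s/2$ and any Borel set $B$, this gives
\begin{equation}\label{trim}
\PP\{T_{K-1}>r,\ \xi_t-T_{K-1}\in B\}\le C(1+\tau)^C\,\ell(r)\Big[\frac{A(s)}{A(r)}\Big]^KM_{K-1}(r,B).
\end{equation}

Assume \eqref{summ}. Take $r=s/2$ and $B=\mathbb R$, so that $M_{K-1}(r,B)=\ell(r)^{K-1}$. By \eqref{crude}, Case 2 contributes at most $C\Omega(\delta,x)\sum_s\ell(s)^K$. By \eqref{potter},
\[
\ell(s)=\frac{A(s)}s\int_0^s\PP\{X^->y\}\dd y\le Cs^{-\gamma}+C\sum_{r\le s}(r/s)^\gamma A(r)F(-r).
\]
By \eqref{summ} and monotonicity of $F$, we have $\sum_r[A(r)F(-r)]^K<\infty$. Young's inequality gives $\sum_s\ell(s)^K<\infty$, and (a) follows.

Assume instead the hypotheses of (b). By \eqref{bigD} we may suppose $D_t\le\delta x$. Then $T_{K-1}\in(r,2r]$ for a dyadic $r\in[s/2,\delta x]$, and $\xi_t-T_{K-1}\in[-2r,3r]$. Since $(K+2)\alpha>1$, we have $\sum_{s\le2r}\beta(s)A(s)^K\le C\beta(r)A(r)^K$. So by \eqref{trim}, Case 2 contributes at most
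\[
C\sum_{r\le\delta x}\beta(r)\,\ell(r)\,M_{K-1}(r,[-2r,3r]).
\]
Each fixed term is $O(\Omega)$, by conditioning on $X_1,\dots,X_{K-1}$. For large $r$, \eqref{reg} gives $\ell(r)\le3LA(r)\PP\{3r<X_K^-\le3Lr\}$. Adding a $K$th step in this range shows that
\[
\ell(r)\,M_{K-1}(r,[-2r,3r])\le3L\,M_K\big(r,[r,3(L+1)r]\big).
\]
By \eqref{dyad}, these terms sum to at most $C\Phi_K(3(L+1)\delta,x)$, which is negligible. \qed

\subsection{Proof of Proposition \ref{pex}}

Here $A(x)=x^\alpha$. The term $\alpha y^{-1-\alpha}$ in \eqref{example} contributes $O(\delta^{2\alpha}b(x))$ to both $\Phi_0$ and $W$. The interval $[x-\delta x,x+\delta x]$ meets at most one of the intervals $(x_m,2x_m)$, and then $x_m\asymp x$. Put $v=x-x_m$. As $\int_0^v(v-z)^{-2\alpha}z^{2\alpha-1}\dd z$ does not depend on $v>0$, the $m$th term contributes $O(\mu_mb(x))$ to $\Phi_0$. So $\Phi_0$ is negligible.

Restricting to $x_m<X<x_m+X_1^-/2$ gives
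\[
\Phi_1(\delta,x_m)\ge c\mu_mb(x_m)\,\EE[(X^-)^\alpha;\,2\le X^-\le\delta x_m].
\]
By \eqref{weak}, this expectation differs from $\EE(X^-\wedge x_m)^\alpha$ by at most a constant depending on $\delta$. Since $\mu_m\to0$, Theorem~\ref{tfin} shows that the stated condition is necessary.

For sufficiency, \eqref{bigD} lets us assume $D_t\le\delta x$, so that $|X-x|\le\delta x$. The $m$th term then contributes to $W$ at most
\[
\mu_mb(x_m)\int_1^{(\delta x)^\alpha}t\,\EE Q_t(v+D_t)\dd t,\qquad Q_t(w)=\int_{z<w}\phi_t(z)(w-z)^{-2\alpha}\dd z .
\]
Lemma~\ref{lphi} with $M=1$ gives $Q_t(w)\le C(a_t\vee w)^{-2\alpha}\pi_{a_t}(w^+)$, where $a_t^{-2\alpha}=t^{-2}$. We bound the integrand using \eqref{Dtail}. If $a_t<|v|$, it is at most $Ctv^{-2\alpha}$ for $v>0$, and at most $Ct^{-1}\PP\{D_t>|v|\}\le C|v|^{-\alpha}$ for $v<0$. If $a_t\ge|v|$, it is at most $C|v|/(ta_t)+C\,\EE\pi_{a_t}(X^-)$. The integral is therefore at most $C+C\,\EE(X^-\wedge x_m)^\alpha$, and Theorem~\ref{tmain} applies. \qed

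\subsection{Proof of Theorem \ref{tno}}

We place small bumps of mass to the right of a point, at many scales. At each scale, more than $K$ negative steps are needed to return from the bump, so a small change in their probability has a large effect when $K$ is large.

Let $A(x)=x^\alpha$ and $y_0=4^{1/\alpha}$. Let $\mathcal C$ be the class of laws with
\[
y^{-\alpha}\le\oF(y)\le y^{-\alpha}+y^{-1/2}\quad(y\ge y_0),\qquad \PP\{X^->y\}\le y^{-\alpha}\quad(y>0).
\]
The constants in \eqref{kar} and Lemma~\ref{lphi} are uniform over $\mathcal C$, and so is the bound
\begin{equation}\label{psiu}
|\psi(\lambda)-\Gamma(1-\alpha)\lambda^\alpha|\le C\lambda^{1/2},\qquad\lambda>0 .
\end{equation}

\emph{Step 1: one bump.} Fix an integer $K\ge1$. For $w\ge1$, $v\in\mathbb R$ and $T\le\infty$, put
\[
\rho(w,v,T)=w^{-2\alpha}\int_1^Tt\int_{Kw}^{(K+1)w}\EE\,\phi_t(v-y+D_t)\dd y\dd t .
\]
A part of $F$ with density $w^{-2\alpha}$ on $x'+[Kw,(K+1)w]$ contributes $\rho(w,x-x',A(\delta x))$ to $W(\delta,x)$.

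Substitute $t=w^\alpha\tau$. Since $\phi_t\le C/a_t$ and $\phi_t$ is supported in $[0,a_t]$, the integrand in $\tau$ is at most $C\min(\tau,\tau^{1-1/\alpha})$. This is integrable because $\alpha<1/2$. If $|v|\ge2(K+1)w$, a nonzero contribution requires $a_t\ge|v|/2$ or $D_t\ge|v|$. By \eqref{Dtail}, this gains a factor $C\min\{1,\tau(w/|v|)^\alpha\}$. Hence, with $C,\gamma'>0$ depending only on $\alpha$,
\begin{equation}\label{rho}
\rho(w,v,\infty)\le C\min\big\{1,\big((K+1)w/|v|\big)^{\gamma'}\big\}.
\end{equation}

\emph{Step 2: an isolated atom.} Say that $w$ is an $(\eps,\eta)$-atom of a law in $\mathcal C$ if
\[
w\ge1/\eta,\qquad \PP\{X^-=w\}=\eps w^{-\alpha},\qquad w^\alpha\,\EE[\pi_w(X^-);\,X^-\ne w]\le\eta .
\]
Fix $\eps\in(0,1]$. Consider any sequence of such laws and atoms with $\eta\to0$, together with
\begin{equation}\label{range}
|v|\le\eta w,\qquad T\ge w^\alpha/\eta .
\end{equation}
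For fixed $\tau$, the variable $(v+D_t)/w$ converges in law to a Poisson variable $\Pi$ with mean $\eps\tau$. By \eqref{psiu}, for $z>0$,
\[
tH(wz/t)\to N^*:=\sup_{u\ge0}\,[\Gamma(1-\alpha)\tau u^\alpha-uz].
\]
So $w\phi_t(wz)$ converges, boundedly and in $L^1(\mathrm dz)$, to $\phi^*_\tau(z)=z^{-1}\sqrt{N^*}e^{-N^*}\one\{0<z\le\tau^{1/\alpha}\}$. By the domination in Step 1,
\begin{equation}\label{limit}
\rho(w,v,T)\to\rho_K(\eps):=\int_0^\infty\tau\int_K^{K+1}\EE\,\phi^*_\tau(\Pi-y)\dd y\dd\tau\in(0,\infty).
\end{equation}
As the sequence was arbitrary, the convergence is uniform as $\eta\to0$.

Only $\Pi\ge K+1$ contributes to $\rho_K(\eps)$, and $\EE[\Pi^M;\,\Pi\ge K+1]\le C_{K,M}(\eps\tau)^{K+1}(1+\tau)^M$. For $\tau\le1$ use $\int\phi_\tau^*\le C$. For $\tau>1$ use $\phi^*_\tau(z)\le C_Mz^M\tau^{-(M+1)/\alpha}$ with $M=K+2$. This gives $\rho_K(\eps)=O(\eps^{K+1})$ as $\eps\to0$. Consequently, for each $q>1$ there are arbitrarily small $\eps$ with
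\begin{equation}\label{gap}
\rho_K(q\eps)\ge q^K\rho_K(\eps).
\end{equation}
Otherwise, iteration would give $\rho_K(q^{-n}\eps)\ge q^{-nK}\rho_K(\eps)$ for some $\eps$ and all $n$.

\emph{Step 3: the laws.} For $m\ge1$, let $K_m=m^2$. By \eqref{gap}, choose $\eps_m<2^{-m}$ so that, with $\eps_m'=(1+1/m)\eps_m$,
\[
\rho_{K_m}(\eps'_m)\ge2^m\rho^*_m,\qquad\text{where }\rho^*_m=\rho_{K_m}(\eps_m).
\]
Choose $\eta_m>0$ so small that, for $K=K_m$, $\eta=\eta_m$ and $\eps\in\{\eps_m,\eps_m'\}$, the two sides of \eqref{limit} are within a factor $2$ of each other under \eqref{range}. By \eqref{rho} there is $B_m\ge1$ such that, for every law in $\mathcal C$, every $v$, and every sequence with $w_{j+1}\ge2w_j\ge2$,
\[
\sum_{j:\ \eta_mw_j<|v|}\rho(w_j,v,\infty)\le B_m\qquad(K=K_m).
\]
Take an integer $n_m\ge B_m/\rho^*_m$ and put $\mu_m=1/(mn_m\rho^*_m)$.

We use a sequence $w_{1,1}<\dots<w_{1,n_1}<x_1<w_{2,1}<\dots<w_{2,n_2}<x_2<\cdots$. On $(0,\infty)$, both laws have the density
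\[
\alpha y^{-1-\alpha}\one\{y>y_0\}+\sum_m\mu_mb(x_m)\sum_{j\le n_m}w_{m,j}^{-2\alpha}\,\one\{K_mw_{m,j}\le y-x_m\le(K_m+1)w_{m,j}\}.
\]
At $-w_{m,j}$, put the mass $\eps_mw_{m,j}^{-\alpha}$ for $F$ and $\eps'_mw_{m,j}^{-\alpha}$ for $F'$. Put all remaining mass at $0$. Choose the terms of the sequence recursively, each at least twice its predecessor and so large that:
\begin{itemize}
\item the bumps with index $m$ lie in $[x_m,2x_m]$ and have total mass at most $2^{-m-2}(2x_m)^{-1/2}$, which is possible because $\alpha-1<-1/2$;
\item $x_m\ge m\,\eta_m^{-1/\alpha}w_{m,n_m}$;
\item for both laws, $\PP\{X<0\}\le1/8$, $\PP\{X^->y\}\le y^{-\alpha}$ for all $y>0$, and $y^\alpha\PP\{X^->y\}\to0$;
\item $w_{m,j}$ is an $(\eps_m,\eta_m)$-atom of $F$ and an $(\eps_m',\eta_m)$-atom of $F'$.
\end{itemize}
Both laws then belong to $\mathcal C$ and have mass between $3/8$ and $3/4$ at $0$. So they have the tails and the relative density stated in the theorem.

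\emph{Step 4: verification.} For $F$, the first term of the density contributes $O(\delta^{2\alpha}b(x))$ to $W(\delta,x)$. The bumps with index $m$ contribute only if $x_m\ge x/4$. Split them according to whether $|x-x_m|\le\eta_mw_{m,j}$. Their contribution is at most
\[
\mu_mb(x_m)\,(B_m+2n_m\rho^*_m)\le3b(x_m)/m .
\]
The sum of these bounds over $x_m\ge x/4$ is $o(b(x))$. So $W$ is negligible for $F$.

For $F'$, fix $\delta$ and take $x=x_m$ with $m\ge1/\delta$. Then \eqref{range} holds for every $w_{m,j}$, with $v=0$ and $T=A(\delta x_m)$. Hence
\[
W(\delta,x_m)\ge\tfrac12\,\mu_mb(x_m)\,n_m\,\rho_{K_m}(\eps_m')\ge2^{m-1}b(x_m)/m ,
\]
and $W$ is not negligible for $F'$. Theorem~\ref{tmain} completes the proof. \qed

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lred}]
The argument follows \cite{GL,Chi15}. The density $g_+$ is bounded and uniformly continuous, and it satisfies $0<g_+(y)\le C/y$ for $y>0$. We first show that, uniformly in $x$,
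\begin{equation*}
a_t\,\PP\{Z_t\in x+I\}=h\,\EE\,g_+\big((x+D_t)/a_t\big)+o(1),\qquad t\to\infty. \tag{A.1}
\end{equation*}
Let $D'$ be obtained from $D$ by keeping each jump of size $y$ with probability $e^{-y}$. Since $\EE D_1'<\infty$, the limit law of $(V_n-D_n')/a_n$ has density $g_+$. The characteristic function of $V_1-D_1'$ has modulus one at $\theta$ if and only if $\cos\theta X=1$ a.s. So $V_1-D_1'$ is nonlattice if $F$ is nonarithmetic, and otherwise it lives on $h\mathbb Z$ with span $h$. The local limit theorems of Gnedenko and Stone \cite[Theorems 8.4.1--2]{BGT} give, uniformly in $y$,
\[
a_n\PP\{V_n-D'_n\in y+I\}=hg_+(y/a_n)+o(1).
\]
With $n=\lfloor t\rfloor$, write $Z_t=(V_n-D_n')-E_t$. Then $E_t$ is independent of $V_n-D_n'$, and $(E_t-D_t)/a_t\to0$ in probability. Conditioning on $E_t$ proves (A.1).

The part of the integral defining $\Lambda(x)b(x)$ over $t\le A(\delta x)$ is at most $CA(\delta x)/x$. By Karamata's theorem, $\int_{A(\delta x)}^\infty a_t^{-1}\dd t\le C_\delta b(x)$. Together these give $\Lambda(x)\le C$. The range $A(x)\le t\le A(2x)$ and Lemma~\ref{lD}(a) give $\Lambda(x)\ge c$. Under \eqref{ratio}, $D_t/a_t$ converges in law, and $\EE g_+(y+D_t/a_t)\to g(y)$ uniformly. The substitution $t=A(x)\tau$ then yields
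\[
\Lambda(x)\to\int_0^\infty\tau^{-1/\alpha}g(\tau^{-1/\alpha})\dd\tau=\Lambda_F .
\]

Finally, let $R_I$ be defined as $R$, with $I$ in place of $J$. By (A.1), for each fixed $\delta$,
\[
U(x+I)-h\Lambda(x)b(x)=R_I(\delta,x)+O\big(A(\delta x)/x\big)+o(b(x)),
\]
where the constant in $O(\cdot)$ does not depend on $\delta$. So the SRT holds if and only if $R_I$ is negligible. Since $I\subset J$ and finitely many translates of $I$ cover $J$, this is equivalent to the negligibility of $R$.
\end{proof}

\end{document}
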